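# Descriptive classes of strongly affine functions on James boundaries and on extreme points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ludvík and Spurný proved that the Baire, Borel and resolvable classes of a strongly affine function are determined by its restriction to the closure of the set of extreme points. We show that, for all classes $\alpha\ge1$, this closure can be replaced by any $\sigma$-compact James boundary. For the Baire and resolvable classes it can be replaced by any Lindelöf resolvable James boundary. We also transfer Borel and resolvable classes from the set of extreme points itself, losing at most one class, when that set is $K$-analytic. For resolvable classes it is enough that the set be Lindelöf and a countable intersection of resolvable sets. Examples show the limits of these results.

## 1. Introduction

Throughout, $X$ is a nonempty compact convex subset of a Hausdorff locally convex space, and $A(X)$ is the space of continuous affine real functions on $X$. We write $P(X)$ for the Radon probabilities on $X$ with the weak* topology, and $r:P(X)\to X$ for the barycenter map.

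A function $f:X\to\mathbb R$ is *strongly affine* if it is universally measurable and $\mu(f)=f(r(\mu))$ for all $\mu\in P(X)$. Such functions are bounded. A set $S\subset X$ is a *(James) boundary* if every $a\in A(X)$ attains its maximum at a point of $S$. The set $\operatorname{ext}X$ of extreme points is a boundary, but a boundary need not contain $\operatorname{ext}X$.

The main example is the weak* dual unit ball of a real or complex Banach space, with $f$ an element of the bidual. Our results apply to complex $f$ by taking real and imaginary parts.

A subset $H$ of a Tychonoff space $Z$ is *resolvable* if every nonempty closed set has a nonempty relatively open subset that is contained in $H$ or disjoint from $H$. Resolvable sets form an algebra $\mathrm{Hs}(Z)$, which contains the algebra $\mathrm{Bos}(Z)$ generated by the open sets. An *$H_\delta$ set* is a countable intersection of resolvable sets.

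For either algebra $\mathcal A$, put $\Sigma_1(\mathcal A)=\Pi_1(\mathcal A)=\mathcal A$. For $2\le\beta<\omega_1$, let $\Sigma_\beta(\mathcal A)$ consist of the countable unions of sets from $\bigcup_{\gamma<\beta}\Pi_\gamma(\mathcal A)$, and let $\Pi_\beta(\mathcal A)$ consist of their complements. For $1\le\alpha<\omega_1$ we use three classes of functions:

- $\mathcal C_\alpha(Z)$, the functions of Baire class $\alpha$;
- $\mathrm{Bof}_\alpha(Z)$, the $\Sigma_{\alpha+1}(\mathrm{Bos}(Z))$-measurable functions (Borel class $\alpha$);
- $\mathrm{Hf}_\alpha(Z)$, the $\Sigma_{\alpha+1}(\mathrm{Hs}(Z))$-measurable functions (resolvable class $\alpha$).

In each hierarchy, class $0$ means continuous. We have $\mathcal C_\alpha\subset\mathrm{Bof}_\alpha\subset\mathrm{Hf}_\alpha$, with equality on metrizable spaces [17]. The classes are stable under uniform limits and under precomposition with continuous maps. Recall that $1+\alpha$ equals $\alpha+1$ for finite $\alpha$ and equals $\alpha$ for infinite $\alpha$.

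### Known results

Extending work of Saint Raymond [15] and Jellett [6], Ludvík and Spurný [10, Theorems 1.1–1.3, 3.4, 5.2, 6.4] proved the following for strongly affine $f$.

1. In each of the three hierarchies, if $f$ is of class $\alpha$ on $\overline{\operatorname{ext}X}$, then it is of class $\alpha$ on $X$.
2. If $\operatorname{ext}X$ is Lindelöf and $f|_{\operatorname{ext}X}\in\mathcal C_\alpha$, then $f\in\mathcal C_{1+\alpha}(X)$.
3. If $\operatorname{ext}X$ is Lindelöf and resolvable, $\alpha\ge1$, and $f|_{\operatorname{ext}X}\in\mathcal C_\alpha$, then $f\in\mathcal C_\alpha(X)$.

Spurný [18] extended this transfer theory to maps into Fréchet spaces. Related later work treats the Dirichlet problem for Baire maps [14] and spaces of Borel and fragmented affine functions [8].

For the Borel and resolvable classes on $\operatorname{ext}X$ itself, [10] gives only two counterexamples, offered as showing that (2) and (3) have no analogues. In the first, $\operatorname{ext}X$ is not Lindelöf. In the second, which uses the continuum hypothesis, it is not resolvable. To my knowledge, (1)–(3) are still the best scalar transfer theorems.

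### New results

**Theorem A.** *Let $S$ be a boundary of $X$, let $f$ be strongly affine on $X$, and let $1\le\alpha<\omega_1$.*

*(i) If $S$ is a countable union of Lindelöf resolvable subsets of $X$, then*
$$f|_S\in\mathcal C_\alpha(S)\iff f\in\mathcal C_\alpha(X),\qquad f|_S\in\mathrm{Hf}_\alpha(S)\iff f\in\mathrm{Hf}_\alpha(X).$$

*(ii) If $S$ is $\sigma$-compact, then in addition*
$$f|_S\in\mathrm{Bof}_\alpha(S)\iff f\in\mathrm{Bof}_\alpha(X).$$

Taking $S=\overline{\operatorname{ext}X}$ gives (1) for all $\alpha\ge1$. Taking $S=\operatorname{ext}X$ gives (3), and shows that its analogue for resolvable classes does hold. Theorem A assumes nothing about $\operatorname{ext}X$, and $S$ need not carry a representing measure for every point.

For the second theorem we consider two hypotheses.

- **(H)** The set $\operatorname{ext}X$ is Lindelöf and is an $H_\delta$ subset of $X$.
- **(C)** There is a countable family $\mathcal F$ of closed subsets of $X$ such that, for each $x\notin\operatorname{ext}X$, there are $F\in\mathcal F$ and $\mu\in P(X)$ with $x\notin F$, $r(\mu)=x$ and $\mu(F)>0$.

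Condition (C) holds whenever $\operatorname{ext}X$ is $K$-analytic or, more generally, a Lindelöf $\Sigma$-space (Lemma 5.1).

**Theorem B.** *Let $f$ be strongly affine on $X$ and let $0\le\alpha<\omega_1$.*

*(i) Under (H) or (C), if $f|_{\operatorname{ext}X}\in\mathrm{Hf}_\alpha$, then $f\in\mathrm{Hf}_{1+\alpha}(X)$.*

*(ii) Under (C), if $f|_{\operatorname{ext}X}\in\mathrm{Bof}_\alpha$, then $f\in\mathrm{Bof}_{1+\alpha}(X)$.*

The proof of (2) passes to a metrizable quotient and applies Talagrand's selection theorem for maximal measures [19]. Borel functions need not factor through a metrizable quotient. We therefore prove a selection theorem on $X$ itself (Theorem 5.2).

The table gives the class of $f$ on $X$ when $f$ is of class $\alpha\ge1$ on the indicated set. Starred entries are new. "Fails" means that $f$ need not belong to any class of that hierarchy; all these failures are shown in ZFC in Section 6.

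| Set | Baire | Borel | Resolvable |
|---|---|---|---|
| $\overline{\operatorname{ext}X}$ | $\alpha$ | $\alpha$ | $\alpha$ |
| $\sigma$-compact boundary | $\alpha$ ★ | $\alpha$ ★ | $\alpha$ ★ |
| Lindelöf resolvable boundary | $\alpha$ ★ | fails | $\alpha$ ★ |
| $K$-analytic $\operatorname{ext}X$ | $1+\alpha$ | $1+\alpha$ ★ | $1+\alpha$ ★ |
| Lindelöf $H_\delta$ set $\operatorname{ext}X$ | $1+\alpha$ | fails | $1+\alpha$ ★ |
| Lindelöf $\operatorname{ext}X$ | $1+\alpha$ | fails | fails |

The two starred Baire entries were known when the boundary is $\operatorname{ext}X$. We also show that, if $\mathfrak d=\omega_1$, then "$H_\delta$" in (H) cannot be weakened even to "the union of an $H_\delta$ set and a countable set".

## 2. Preliminaries

### Ranks and layerings

A *rank* on a space $Z$ is a map $\rho$ into a well-ordered set such that every set $\{\rho\ge\gamma\}$ is closed. We may take its values to be ordinals. The partition of $Z$ into the nonempty fibers of a rank is called a *layering*. The following facts are standard.

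**(R1)** *Let $\mathcal D$ be a family of subsets of $Z$. If every nonempty closed set has a nonempty relatively open subset contained in a member of $\mathcal D$, then some layering refines $\mathcal D$. In particular, every open cover is refined by a layering.*

Remove such relatively open sets by transfinite recursion, and let $\rho(z)$ be the stage at which $z$ is removed.

**(R2)** *Replacing each member of a layering by a layering of that subspace gives a layering of $Z$.*

Order the pairs of ranks lexicographically.

**(R3)** *A set is resolvable if and only if it is a union of members of a layering. It is in $\mathrm{Bos}(Z)$ if and only if it is a union of members of a finite layering.*

For the first statement use (R1), and note that the points of least rank in any set form a relatively open subset of it. For the second, order the indicator functions of finitely many closed sets lexicographically.

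**(R4)** *A rank attains its maximum on every nonempty compact set.*

This follows from the finite intersection property.

**(R5)** *If $\mathcal P$ is a layering of $Z$ and $B\cap L\in\Sigma_\beta(\mathrm{Hs}(L))$ for every $L\in\mathcal P$, then $B\in\Sigma_\beta(\mathrm{Hs}(Z))$. The same holds for $\Pi_\beta$.*

This follows from (R2) and (R3) by induction; see [10, Proposition 2.2].

**(R6)** *If $S\subset Z$, every member of $\mathrm{Hs}(S)$ is the trace of a member of $\mathrm{Hs}(Z)$. The same holds for $\mathrm{Bos}$.*

A rank $\rho$ on $S$ extends to the rank $z\mapsto\min\{\gamma:z\notin\overline{\{\rho>\gamma\}}\}$ on $Z$. The statement for $\mathrm{Bos}$ is clear.

### Integration and selection

Resolvable subsets of compact spaces are universally measurable [9]. We use the following result [10, Lemma 3.1]: if $H\in\mathrm{Hs}(X)$, then $\mu\mapsto\mu(H)$ is in $\mathrm{Hf}_1(P(X))$, and if $H\in\mathrm{Bos}(X)$, then this function is in $\mathrm{Bof}_1(P(X))$.

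For universally measurable $S\subset X$, put $P(S)=\{\mu\in P(X):\mu(S)=1\}$.

**Lemma 2.1.** *Let $S\subset X$ be universally measurable and let $\alpha\ge0$. If $g$ is bounded and belongs to $\mathrm{Bof}_\alpha(S)$ or $\mathrm{Hf}_\alpha(S)$, then $\mu\mapsto\mu(g)$ belongs to the same class on $P(S)$.*

*Proof.* Fix one of the two algebras. We claim that, for $\beta\ge2$,
$$B\in\Sigma_\beta\text{ in }S\quad\Longrightarrow\quad\{\mu:\mu(B)>c\}\in\Sigma_\beta\text{ in }P(S)\text{ for all }c.$$
For $\beta=2$, write $B$ as an increasing union of sets from the algebra, and use (R6) and the result just quoted. For $\beta>2$, write $B$ as an increasing union of sets $B_n\in\Pi_{\beta_n}$ with $2\le\beta_n<\beta$. Then
$$\{\mu(B)>c\}=\bigcup_n\ \bigcup_{q\in\mathbb Q,\ q>c}\Big(P(S)\setminus\{\mu(S\setminus B_n)>1-q\}\Big),$$
and induction proves the claim. Also, if $B$ is relatively open in $S$, then $\{\mu(B)>c\}$ is open in $P(S)$.

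We may assume $0\le g\le1$. Then
$$\mu(g)=\sup_m\frac1m\sum_{k=1}^m\mu(\{g>k/m\}).$$
Hence $\{\mu(g)>c\}$ is in $\Sigma_{\alpha+1}$ if $\alpha\ge1$, and is open if $\alpha=0$. Apply the same argument to $1-g$. ∎

The next lemma is a form of the selection argument of Holický and Spurný [5].

**Lemma 2.2.** *Let $K$ be compact, and let $Y\subset Z\times K$ be a closed set that projects onto $Z$. Let $h$ belong to $\mathrm{Bof}_\alpha(Y)$ or $\mathrm{Hf}_\alpha(Y)$, where $\alpha\ge1$. Then the projection $Y\to Z$ has a section $s$ such that $h\circ s$ belongs to the same class on $Z$.*

*Proof.* The preimages under $h$ of the rational intervals are built, as $\Sigma_{\alpha+1}$ sets, from countably many sets $B_1,B_2,\dots$ of the relevant algebra on $Y$. It suffices to find a section $s$ such that every $s^{-1}(B_n)$ is in the corresponding algebra on $Z$. Choose ranks $\rho_n$ on $Y$, with finite range in the Borel case, such that $B_n$ is a union of fibers of $\rho_n$.

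Let $Y_0(z)$ be the fiber of $Y$ over $z$. Recursively, let $m_n(z)$ be the maximum of $\rho_n$ on $Y_{n-1}(z)$, and let $Y_n(z)$ be the nonempty compact set where it is attained. Choose $s(z)\in\bigcap_nY_n(z)$.

Consider a set on which $(m_1,\dots,m_{n-1})$ has the constant value $(\gamma_1,\dots,\gamma_{n-1})$. There, $m_n(z)\ge\gamma$ holds exactly when $z$ is in the projection of
$$\{\rho_n\ge\gamma\}\cap\bigcap_{i<n}\{\rho_i\ge\gamma_i\}.$$
This projection is closed because $K$ is compact. By (R2), the fibers of $(m_1,\dots,m_n)$ form a layering of $Z$, which is finite in the Borel case. Since $\rho_n\circ s=m_n$, the conclusion follows from (R3). ∎

## 3. A covering lemma

The Lindelöf property and resolvability are combined in the next lemma. It is a relative form of the idea behind Telgársky's winning strategy in the compact-open game on Lindelöf C-scattered spaces [21].

For a family $\mathcal U$ of open subsets of $X$ and a set $F\subset X$, put
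$$[F]_{\mathcal U}=\bigcap\{V\in\mathcal U:F\subset V\},$$
where the empty intersection is $X$. This set increases with $F$.

**Lemma 3.1.** *Let $B_k\subset H_k\subset X$ for $k\in\mathbb N$, where $B_k$ is Lindelöf and $H_k$ is resolvable. To each $k$ and each open $U\subset X$ one can assign a compact set $F_k(U)\subset H_k$ and a countable family $\mathcal W_k(U)$ of open sets, with the following property.*

*Call a countable family $\mathcal U$ of open sets **saturated** if it contains $\emptyset$, is closed under finite unions, and includes $\mathcal W_k(U)$ for all $k$ and all $U\in\mathcal U$. Then every saturated family satisfies*
$$B_k\subset\bigcup_{U\in\mathcal U}[F_k(U)]_{\mathcal U}\qquad\text{for all }k.$$

*Proof.* Fix $k$ and a rank $\rho$ on $X$ such that $H_k$ is a union of its fibers. Put $F_k(X)=\emptyset$ and $\mathcal W_k(X)=\emptyset$. For open $U\ne X$, let $T(U)$ be the compact set on which $\rho|_{X\setminus U}$ attains its maximum. There are two cases.

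- If $T(U)\subset H_k$, put $F_k(U)=T(U)$ and $\mathcal W_k(U)=\emptyset$.
- Otherwise $T(U)\cap H_k=\emptyset$. Put $F_k(U)=\emptyset$. Cover $B_k$ by countably many open sets whose closures miss $T(U)$, and let $\mathcal W_k(U)$ consist of the complements of these closures.

In the second case, every member of $\mathcal W_k(U)$ contains $T(U)$, and every point of $B_k$ lies outside some member.

Let $\mathcal U$ be saturated and let $b\in B_k$. Among the sets $U\in\mathcal U$ with $b\notin U$, choose one for which $\max\rho(X\setminus U)$ is least. If some $V\in\mathcal U$ contained $T(U)$ but not $b$, then $U\cup V$ would contradict this choice. Hence $b\in[T(U)]_{\mathcal U}$. This excludes the second case, so $T(U)=F_k(U)$. ∎

Every countable family of open sets is contained in a saturated family. The union of an increasing sequence of saturated families is saturated.

## 4. Proof of Theorem A

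We use Simons' theorem [16]: *if $S$ is a boundary of $X$ and $(h_n)$ is a bounded sequence in $A(X)$, then*
$$\sup_{x\in S}\limsup_nh_n(x)=\sup_{x\in X}\limsup_nh_n(x).$$

Regard $X$ as a subset of $A(X)^*$, and let
$$d(x,y)=\sup\{|a(x)-a(y)|:a\in A(X),\ \|a\|\le1\}$$
be the norm distance. It is lower semicontinuous on $X\times X$. Every bounded affine function $f$ satisfies
$$|f(x)-f(y)|\le\|f\|_\infty\,d(x,y).\tag{4.1}$$
Indeed, by the Hahn–Banach theorem, $x-y$ is represented by a signed measure of total mass zero and norm $d(x,y)$. Its Jordan decomposition gives $x-y=\frac12d(x,y)(u-v)$ with $u,v\in X$, and (4.1) follows.

For a nonempty compact set $F\subset X$ and $\varepsilon>0$, put
$$D(F,\varepsilon)=X\cap\big(r(P(F))+\varepsilon B_{A(X)^*}\big).$$
The set in parentheses is convex and weak* compact. Thus $D(F,\varepsilon)$ is closed. If $x\in X\setminus D(F,\varepsilon)$, separation gives $a\in A(X)$ with $\|a\|=1$ and $a(x)>\max_Fa+\varepsilon$. The function $h=a-\max_Fa$ then satisfies
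$$h\in A(X),\qquad\|h\|\le2,\qquad h\le0\text{ on }F,\qquad h(x)>\varepsilon.\tag{4.2}$$

**Proposition 4.1.** *Let $S$ be a boundary of $X$ and let $\varepsilon>0$.*

*(a) If $S$ is the union of an increasing sequence of nonempty compact sets $F_n$, then $X=\bigcup_nD(F_n,\varepsilon)$.*

*(b) If $S$ is a countable union of Lindelöf resolvable sets, then every nonempty closed $C\subset X$ has a nonempty relatively open subset contained in $D(F,\varepsilon)$ for some nonempty compact $F\subset S$.*

Part (a) is a case of the (I)-generation theorem of Fonf and Lindenstrauss [4]; see also [3].

*Proof.* (a) If $x$ lies in none of the sets, (4.2) gives a bounded sequence $(h_n)$ with $h_n(x)>\varepsilon$ and $\limsup h_n\le0$ on $S$. This contradicts Simons' theorem.

(b) Write $S=\bigcup_kS_k$ with each $S_k$ Lindelöf and resolvable, and apply Lemma 3.1 with $B_k=H_k=S_k$. Suppose that the conclusion fails for $C$. Fix $s_0\in S$ and a saturated family $\mathcal U_0$, and put $V_0=C$.

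We construct increasing saturated families $\mathcal U_n$, decreasing nonempty relatively open sets $V_n\subset C$, and functions $h_n$. Once $\mathcal U_i$ is defined, enumerate $\{F_k(U):k\in\mathbb N,\ U\in\mathcal U_i\}$ as $(K_{i,j})_{j\ge0}$.

At step $n\ge1$, put
$$K_n=\{s_0\}\cup\bigcup_{i,j<n}K_{i,j}.$$
This is a compact subset of $S$, so $V_{n-1}\not\subset D(K_n,\varepsilon)$. By (4.2), there is $h_n\in A(X)$ such that $\|h_n\|\le2$, $h_n\le0$ on $K_n$, and
$$V_n:=V_{n-1}\cap\{h_n>\varepsilon\}\ne\emptyset.$$
Let $\mathcal U_n$ be a saturated family that includes $\mathcal U_{n-1}$ and contains the set $\{h_n<\varepsilon/2\}$.

The family $\mathcal U=\bigcup_n\mathcal U_n$ is saturated. By Lemma 3.1, each $s\in S$ lies in some $[K_{i,j}]_{\mathcal U}$. For $n>\max(i,j)$, the set $\{h_n<\varepsilon/2\}$ belongs to $\mathcal U$ and contains $K_{i,j}$, so it contains $s$. Hence $\limsup h_n\le\varepsilon/2$ on $S$.

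By compactness there is a point $x\in\bigcap_n\overline{V_n}$, and $h_n(x)\ge\varepsilon$ for all $n$. This contradicts Simons' theorem. ∎

The implications from $X$ to $S$ in Theorem A are trivial. For the converses, assume $\|f\|_\infty\le1$.

### The resolvable and Borel classes

Suppose that $f|_S$ belongs to $\mathrm{Hf}_\alpha$ or $\mathrm{Bof}_\alpha$. Fix $\varepsilon>0$ and a nonempty compact set $F\subset S$. The set
$$Y=\{(x,\mu)\in D(F,\varepsilon)\times P(F):d(x,r(\mu))\le\varepsilon\}$$
is closed and projects onto $D(F,\varepsilon)$. By Lemma 2.1, the function $(x,\mu)\mapsto\mu(f)=f(r(\mu))$ is of the given class on $Y$. Lemma 2.2 and (4.1) give a function $g_F$ of that class on $D(F,\varepsilon)$ with $|g_F-f|\le\varepsilon$.

In case (i), Proposition 4.1(b) and (R1) give a layering of $X$ each of whose members lies in some $D(F,\varepsilon)$. Define $g$ on each member to be the corresponding $g_F$. By (R5), $g\in\mathrm{Hf}_\alpha(X)$.

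In case (ii), use Proposition 4.1(a), and put $g=g_{F_n}$ on $D(F_n,\varepsilon)\setminus\bigcup_{i<n}D(F_i,\varepsilon)$. These are countably many sets from $\mathrm{Bos}(X)$, so $g\in\mathrm{Bof}_\alpha(X)$.

In both cases $\|f-g\|_\infty\le\varepsilon$. Since $\varepsilon$ is arbitrary, $f$ belongs to the required class.

### The Baire classes

Let $S$ be as in (i), and let $f|_S\in\mathcal C_\alpha(S)$. We already know that $f\in\mathrm{Hf}_\alpha(X)$. For a countable subset $M$ of the unit ball of $A(X)$, put
$$\varphi_M(x)=(a(x))_{a\in M}\in\mathbb R^M,\qquad d_M(x,y)=\sup_{a\in M}|a(x)-a(y)|.$$

It suffices to find such an $M$ with
$$|f(x)-f(y)|\le d_M(x,y)\qquad(x,y\in X).\tag{4.3}$$
Indeed, we then have $f=f_0\circ\varphi_M$ for a function $f_0$ on $\varphi_M(X)$. Lemma 2.2, applied to $\{(z,x):z=\varphi_M(x)\}$, gives $f_0\in\mathrm{Hf}_\alpha(\varphi_M(X))$. Since $\varphi_M(X)$ is metrizable, $f_0$ is of Baire class $\alpha$, and hence so is $f$.

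*Step 1.* The space $S$ is Lindelöf, and so are its cozero subsets. Since $A(X)$ generates the topology of $X$, each cozero subset of $S$ has the form $S\cap\varphi_M^{-1}(B)$ with $M$ countable and $B$ Borel. The sets of this form make up a $\sigma$-algebra, so the preimages under $f|_S$ of all rational intervals have this form with one common countable set $M_0$. By the Doob–Dynkin lemma,
$$f=g\circ\varphi_{M_0}\quad\text{on }S\tag{4.4}$$
for some bounded Borel function $g$ on $\mathbb R^{M_0}$.

*Step 2.* Let $F\subset S$ be nonempty and compact. By bounded convergence, $\mu\mapsto\mu(f)$ is a Baire function on $P(F)$. So for rational $q>0$ the set
$$\{(\mu,\nu)\in P(F)^2:|\mu(f)-\nu(f)|>q\}$$
is a Baire subset of a compact space, and is therefore Lindelöf. By (4.1), it is covered by the open sets $\{|\mu(a)-\nu(a)|>q\}$, where $a\in A(X)$ and $\|a\|\le1$. Taking a countable subcover for each $q$, we obtain a countable set $M_F\supset M_0$ such that
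$$|\mu(f)-\nu(f)|\le d_{M_F}(r(\mu),r(\nu))\tag{4.5}$$
for all $\mu,\nu\in P(F)$.

Let $G_F=\varphi_{M_F}^{-1}(\varphi_{M_F}(F))$. This is a $G_\delta$ set containing $F$. If $\mu\in P(S\cap G_F)$, its image under $\varphi_{M_F}$ is carried by $\varphi_{M_F}(F)$, so some $\mu'\in P(F)$ has the same image. Then $\mu'(a)=\mu(a)$ for $a\in M_F$, and $\mu'(f)=\mu(f)$ by (4.4). Hence (4.5) holds for all $\mu,\nu\in P(S\cap G_F)$.

*Step 3.* Apply Lemma 3.1 as in Proposition 4.1(b). For a saturated family $\mathcal U$, let $\mathcal F(\mathcal U)$ be the countable family of nonempty sets that are finite unions of sets $F_k(U)$, with $k\in\mathbb N$ and $U\in\mathcal U$.

Choose increasing saturated families $\mathcal U_n$ such that, for each $F\in\mathcal F(\mathcal U_n)$, the set $G_F$ is an intersection of members of $\mathcal U_{n+1}$. Their union $\mathcal U$ is saturated, and $[F]_{\mathcal U}\subset G_F$ for all $F\in\mathcal F(\mathcal U)$. Put $M=\bigcup_{F\in\mathcal F(\mathcal U)}M_F$.

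By Lemma 3.1, the sets $[F]_{\mathcal U}$ with $F\in\mathcal F(\mathcal U)$ form a countable, upward directed cover of $S$ by $G_\delta$ sets. Thus any $\mu,\nu\in P(S)$ are limits, in total variation, of their normalized restrictions to these sets. Step 2 now gives (4.3) for $x,y\in r(P(S))$.

By Proposition 4.1(b), applied to singletons, $r(P(S))$ is $d$-dense in $X$. Since $d_M\le d$, inequality (4.1) extends (4.3) to all of $X$. This proves Theorem A. ∎

## 5. Selection of boundary measures and proof of Theorem B

Write $E=\operatorname{ext}X$. Let $\mu\prec\nu$ denote the Choquet order, meaning that $\mu(k)\le\nu(k)$ for all continuous convex $k$. We use the following standard facts [1, Chapter I], [11, Chapter 3].

- The order is closed, and comparable measures have the same barycenter. Increasing sequences converge, because differences of continuous convex functions are dense in $C(X)$.
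- Every measure is dominated by a maximal measure.
- A measure carried by $E$ is maximal. An extreme point is represented only by its Dirac measure.
- A maximal measure is carried by every $F_\sigma$ set containing $E$. If $E$ is Lindelöf, it is carried by every Borel set containing $E$ [10, Lemma 4.3].

A *Lindelöf $\Sigma$-space* is an image of a subset of $\mathbb N^{\mathbb N}$ under an upper semicontinuous compact-valued map. The next observation is closely related to Talagrand's description of $K$-analytic sets of extreme points [20].

**Lemma 5.1.** *If $E$ is a Lindelöf $\Sigma$-space, then (C) holds.*

*Proof.* Let $\Phi$ be such a map onto $E$. Let $\mathcal F$ consist of the closures in $X$ of the sets $\Phi(N)$, where $N$ runs through a countable base of the domain.

Fix $x\notin E$. Each value of $\Phi$ has a neighborhood whose closure misses $x$. By upper semicontinuity, the members of $\mathcal F$ that miss $x$ cover $E$. Their union is an $F_\sigma$ set, so a maximal measure representing $x$ gives positive mass to one of them. ∎

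Under (C), put $R_{F,q}=r(\{\sigma\in P(X):\sigma(F)\ge q\})$. These sets are compact, and
$$X\setminus E=\bigcup_{F\in\mathcal F}\ \bigcup_{q\in\mathbb Q,\ q>0}(R_{F,q}\setminus F).\tag{5.1}$$
Thus $E$ is universally measurable under either (H) or (C).

**Theorem 5.2.** *Assume (H) or (C). There are layerings $\mathcal P_0,\mathcal P_1,\dots$ of $X$, each refining the preceding one, and closed sets $W_{n,L}\subset P(X)$ for $L\in\mathcal P_n$, with the following property. If $L_n(x)$ is the member of $\mathcal P_n$ containing $x$, then*
$$W(x)=r^{-1}(x)\cap\bigcap_nW_{n,L_n(x)}$$
*is nonempty and consists of measures carried by $E$. Under (C), all the layerings can be taken finite.*

*Proof.* Call $W\subset P(X)$ *upward closed* if $\mu\in W$ and $\mu\prec\nu$ imply $\nu\in W$. Each $W_{n,L}$ will be closed and upward closed, and will satisfy $L\subset r(W_{n,L})$. Start with $\mathcal P_0=\{X\}$ and $W_{0,X}=P(X)$.

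*The recursive step.* Let $n\ge1$, $L\in\mathcal P_{n-1}$ and $W=W_{n-1,L}$. Let $F\subset X$ be a closed *test set*, chosen by the rule given below. For $x\in L$, put
$$m(x)=\max\{\mu(F):\mu\in W,\ r(\mu)=x\}.$$
The maximum exists because $\mu\mapsto\mu(F)$ is upper semicontinuous. The sets
$$\{m\ge t\}=L\cap r(\{\mu\in W:\mu(F)\ge t\})$$
are closed in $L$. So the integer part $\lfloor nm\rfloor$ is a rank on $L$ with finite range.

Consider its fiber $L'=\{t\le m<t+1/n\}$, where $nt$ is an integer, and put
$$W'=\{\nu\in P(X):\mu\prec\nu\text{ for some }\mu\in W\text{ with }\mu(F)\ge t\}.$$
This set is closed and upward closed. Moreover, $W'\subset W$ and $L'\subset r(W')$.

Under (C), make $L'$ a member of $\mathcal P_n$. Attach to it $F$, $t$, $W'$, and the set $U=F$.

Under (H), we subdivide $L'$ further. For open $U\supset F$, let
$$Q_U=\{\mu\in W:\mu(\overline U)\ge t+1/n\}.$$
These compact sets are directed downward. By regularity, their intersection is $\{\mu\in W:\mu(F)\ge t+1/n\}$. For $x\in L'$, the compact set $r^{-1}(x)$ misses this intersection, so it misses some $Q_U$. Hence the open sets $X\setminus r(Q_U)$ cover $L'$.

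By (R1), refine this cover by a layering of $L'$, and put its members into $\mathcal P_n$. Attach to each member $F$, $t$, $W'$, and an open set $U\supset F$ such that the member misses $r(Q_U)$.

In both cases $\mathcal P_n$ is a layering by (R2). For each new member $L''$, let $W_{n,L''}$ be the attached set $W'$.

*The choice of test sets.* Under (C), fix a sequence listing each member of $\mathcal F\cup\{\emptyset\}$ infinitely often, and use its $n$th term at step $n$.

Under (H), write $E=\bigcap_kH_k$ with each $H_k$ resolvable, and apply Lemma 3.1 with $B_k=E$. Let $\mathcal F_k(\mathcal U)$ be the family of finite unions of sets $F_k(U)$ with $U\in\mathcal U$.

Attach a saturated family to the member of $\mathcal P_0$. To each later member attach a saturated family that includes the family of its parent and contains its own set $U$. If $\mathcal U$ is the family attached to $L^*\in\mathcal P_i$, enumerate $\bigcup_k\mathcal F_k(\mathcal U)$ as $(K_{i,L^*,j})_{j\ge0}$.

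Fix in advance a sequence $(i_n,j_n)_{n\ge1}$ with $i_n<n$ in which every pair of nonnegative integers occurs infinitely often. At step $n$, the test set for $L\in\mathcal P_{n-1}$ is $K_{i_n,L^*,j_n}$, where $L^*$ is the member of $\mathcal P_{i_n}$ containing $L$.

*The basic inequality.* Fix $x\in X$, and let $T_n$, $U_n$, $t_n$, $W_n$ be the test set and the other data attached to $L_n(x)$. The construction gives:

(a) the sets $W_n$ decrease, and each meets $r^{-1}(x)$;

(b) every member of $W_n$ dominates some $\mu\in W_{n-1}$ with $\mu(T_n)\ge t_n$;

(c) $\eta(U_n)<t_n+1/n$ whenever $\eta\in W_{n-1}$ and $r(\eta)=x$.

By (a) and compactness, $W(x)$ is nonempty. It is also upward closed.

Fix $\nu\in W(x)$. Applying (b) backward from any $N$ gives a chain $\mu_1\prec\dots\prec\mu_N\prec\nu$ with $\mu_n\in W_{n-1}$ and $\mu_n(T_n)\ge t_n$. These conditions are closed, so compactness of $P(X)^{\mathbb N}$ gives an infinite chain with the same properties. Let $\lambda=\lim_n\mu_n$. Then $\mu_n\prec\lambda\prec\nu$ for every $n$, so $\lambda\in W(x)$.

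Suppose that $T_n=F$ for all $n$ in an infinite set $J$. For $\eta\in W(x)$ and $n\in J$, property (c) gives $\eta(U_n)<\mu_n(F)+1/n$. Since $F$ is closed, $\limsup_n\mu_n(F)\le\lambda(F)$. Therefore
$$\eta\Big(\bigcap_{n\in J}U_n\Big)\le\lambda(F)\qquad\text{for all }\eta\in W(x).\tag{5.2}$$

We will deduce that $\lambda(E)=1$. Then $\lambda$ is maximal, so $\nu=\lambda$, and the proof is complete.

*Conclusion under (H).* Let $\mathcal U$ be the union of the saturated families attached to the sets $L_n(x)$. It is saturated and contains every $U_n$. Each $F\in\mathcal F_k(\mathcal U)$ equals $T_n$ for infinitely many $n$.

Choose a maximal measure $\eta\succ\lambda$. Then $\eta\in W(x)$, and (5.2) gives
$$\eta([F]_{\mathcal U})\le\lambda(F)\le\lambda(H_k)\qquad(F\in\mathcal F_k(\mathcal U)).$$
For fixed $k$, these sets $[F]_{\mathcal U}$ form a countable, upward directed family of Borel sets, and they cover $E$ by Lemma 3.1. Since $E$ is Lindelöf, their union carries $\eta$. Hence $\lambda(H_k)=1$ for every $k$, and so $\lambda(E)=1$.

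*Conclusion under (C).* Here $U_n=T_n$, so (5.2) gives
$$\eta(F)\le\lambda(F)\qquad\text{whenever }F\in\mathcal F\text{ and }\lambda\prec\eta.\tag{5.3}$$
Suppose that $\lambda(E)<1$. By (5.1), there are $F\in\mathcal F$, $q>0$ and a compact set $C\subset R_{F,q}\setminus F$ with $c=\lambda(C)>0$.

The map $r$ sends the compact set $\{\sigma:\sigma(F)\ge q,\ r(\sigma)\in C\}$ onto $C$. So this set carries a Radon probability $\Lambda$ whose image under $r$ is $c^{-1}\lambda|_C$. Let $\sigma_0\in P(X)$ be the barycenter of $\Lambda$. Since $\{\sigma:\sigma(F)\ge q\}$ is closed and convex, $\sigma_0(F)\ge q$. For every continuous convex $k$,
$$\sigma_0(k)=\int\sigma(k)\,d\Lambda(\sigma)\ge\int k(r(\sigma))\,d\Lambda(\sigma)=c^{-1}\int_Ck\,d\lambda.$$
Thus $\eta=\lambda|_{X\setminus C}+c\,\sigma_0$ dominates $\lambda$. But $\eta(F)\ge\lambda(F)+cq$, which contradicts (5.3). ∎

We next estimate the effect of making the members of these layerings open.

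**Lemma 5.3.** *Let $(\mathcal P_n)$ be a refining sequence of layerings of $X$. Let $Z$ be the set $X$ with the topology $\tau$ generated by the original topology and all members of all $\mathcal P_n$. Then $\mathrm{Hf}_\alpha(Z)\subset\mathrm{Hf}_{1+\alpha}(X)$ for every $\alpha\ge0$. If the layerings are finite, then also $\mathrm{Bof}_\alpha(Z)\subset\mathrm{Bof}_{1+\alpha}(X)$.*

*Proof.* Let $\tau_n$ be the topology that makes $X$ the topological sum of the members of $\mathcal P_n$. These topologies increase, and their union is a base for $\tau$. By (R2) and (R3), every $\tau_n$-resolvable set is resolvable in $X$. If $\mathcal P_n$ is finite, every $\tau_n$-open set is in $\mathrm{Bos}(X)$.

Let $\mathcal A$ stand for the algebra under consideration. A $\tau$-open set is the union of its $\tau_n$-interiors, so it belongs to $\Sigma_2(\mathcal A(X))$. This settles the case $\alpha=0$.

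We claim that
$$\mathcal A(Z)\subset\Sigma_3(\mathcal A(X))\cap\Pi_3(\mathcal A(X)).\tag{5.4}$$
For $\mathrm{Bos}$, this holds because the right side is an algebra containing the $\tau$-open sets.

For $\mathrm{Hs}$, let $B=\rho^{-1}(I)$, where $\rho$ is an ordinal-valued rank on $Z$. Define
$$\rho_n(x)=\min\{\gamma:x\in\operatorname{int}_{\tau_n}\{\rho\le\gamma\}\}.$$
Each set $\{\rho_n<\delta\}$ is $\tau_n$-open, so $\rho_n$ is a rank for $\tau_n$. Hence $B_n=\rho_n^{-1}(I)$ is resolvable in $X$. Since $\{\rho\le\rho(x)\}$ is $\tau$-open, $\rho_n(x)=\rho(x)$ for all large $n$. Therefore
$$B=\bigcup_m\bigcap_{n\ge m}B_n=\bigcap_m\bigcup_{n\ge m}B_n,$$
which proves (5.4).

It follows that $\Sigma_2(\mathcal A(Z))\subset\Sigma_3(\mathcal A(X))$. By induction, $\Sigma_\beta(\mathcal A(Z))\subset\Sigma_{1+\beta}(\mathcal A(X))$ for all $\beta\ge2$. Take $\beta=\alpha+1$. ∎

**Proof of Theorem B.** Take the layerings from Theorem 5.2, and define $Z$ as in Lemma 5.3. All members of the layerings are open in $Z$, so
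$$Y=\{(x,\nu):\nu\in W(x)\}$$
is closed in $Z\times P(X)$. It projects onto $Z$, and the second projection maps it continuously into $P(E)$.

By Lemma 2.1, the function $h(x,\nu)=\nu(f)$ is of class $\alpha$ on $Y$, in the hierarchy under consideration. Strong affinity gives $h(x,\nu)=f(x)$. Hence $f$ is of class $\alpha$ on $Z$. For $\alpha\ge1$ this follows from Lemma 2.2. For $\alpha=0$ it holds because $Y\to Z$ is a closed continuous surjection. Lemma 5.3 completes the proof. ∎

## 6. Sharpness

**Theorem C.** *In each of the following cases there are a compact convex set $X$ and a strongly affine function $f$ on $X$ with the stated properties. Here $E=\operatorname{ext}X$.*

*(a) For any given finite $n\ge0$: $X$ is metrizable, $f|_E\in\mathcal C_n(E)$, and $f\notin\mathcal C_n(X)$.*

*(b) $E$ is Lindelöf and belongs to $\mathrm{Bos}(X)$, $f|_E\in\mathrm{Bof}_1(E)$, and $f$ is not Borel.*

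*(c) $E$ is Lindelöf, $f|_E\in\mathrm{Bof}_1(E)$, and $f$ belongs to no class $\mathrm{Hf}_\alpha(X)$.*

*(d) Assuming $\mathfrak d=\omega_1$: the properties in (c) hold, and $E$ is the union of an $H_\delta$ set and a countable set.*

Part (a) shows that $1+\alpha$ is optimal in Theorem B, and that Theorem A fails for $G_\delta$ boundaries. We claim no novelty for it; the case $n=1$ is [10, Example 8.1]. Part (b) shows that Borel classes cannot be added to Theorem A(i), or to Theorem B under (H). Part (c) removes the continuum hypothesis from [10, Example 8.3].

We use a variant of the Bishop–de Leeuw porcupine construction [2]; compare [7] and [10, Section 8]. The recursion in (d) is in the spirit of Michael's Lindelöf space whose product with the irrationals is not Lindelöf [12].

*Proof.* Let $T$ be a compact space and let $(C_i)_{i\in I}$ be a family of closed subsets of $T$. The set
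$$K=\{(x,t)\in T\times\{-1,0,1\}^I:t_i=0\text{ whenever }x\notin C_i\}$$
is compact. Identify $x$ with the Dirac measure $\delta_x$, and let $X$ be the closed convex hull of $K$ in $P(T)\times[-1,1]^I$.

By Milman's theorem, $E\subset K$. The points of $X$ with first coordinate $\delta_x$ form a face. This face is the cube with $t_i\in[-1,1]$ if $x\in C_i$ and $t_i=0$ otherwise. Hence
$$E=\{(x,t)\in K:t_i\ne0\text{ whenever }x\in C_i\}.$$

Let $T'$ be $T$ with its topology refined by declaring every $C_i$ open. The projection $\pi:E\to T'$ is continuous, because $\pi^{-1}(C_i)=E\cap\{t_i\ne0\}$. Thus $E$ is also a subspace of $T'\times\{-1,0,1\}^I$, and it is closed there. In particular, $E$ is Lindelöf if $T'$ is.

For a universally measurable set $B\subset T$, define $f(m,t)=m(B)$. This function is strongly affine. Indeed, the barycentric formula holds for open $B$ by approximation from below with continuous functions, and then for all $B$ by regularity. We have
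$$f|_E=1_B\circ\pi,\qquad f(\delta_x,0)=1_B(x)\quad(x\in T).$$
So $f|_E$ belongs to every class to which $1_B$ belongs on $T'$, while $f$ can belong to a class on $X$ only if $1_B$ belongs to it on $T$.

**(a)** Let $T=2^{\mathbb N}$ and $B\in\mathbf\Delta^0_{n+2}\setminus\mathbf\Delta^0_{n+1}$. Representations of $B$ and its complement as $\mathbf\Sigma^0_{n+2}$ sets involve countably many $F_\sigma$ sets at the bottom level. Choose countably many closed sets $C_i$ such that each of these $F_\sigma$ sets is a union of some of them. These $F_\sigma$ sets are open in the metrizable space $T'$, so $B\in\mathbf\Delta^0_{n+1}(T')$. Thus $1_B$ is of class $n$ on $T'$ but not on $T$. Since $I$ is countable, $X$ is metrizable.

**(b)** Let $T=[0,\omega_1]$ and $C_\xi=\{\xi\}$ for $\xi<\omega_1$. Every neighborhood of $\omega_1$ in $T'$ is cocountable, so $T'$ is Lindelöf. Moreover,
$$E=\{(\omega_1,0)\}\cup\{(x,t)\in K:t\ne0\}\in\mathrm{Bos}(X).$$
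Let $B\subset[0,\omega_1)$ be stationary and costationary. It is open in $T'$. It is universally measurable, because Radon measures on $T$ are purely atomic. It is not Borel in $T$, because every Borel set contains or misses a closed unbounded subset of $[0,\omega_1)$.

**(c)** Let $T=2^{\mathbb N}$, and let $B\subset T$ be an uncountable set that is null for every nonatomic Borel probability. Such sets exist in ZFC by a theorem of Hausdorff; see [13]. The set $B$ is universally measurable. It contains no Cantor set, so it is not Borel. Take as $(C_i)$ the singletons of points of $B$. Then $B$ is open in $T'$.

Given an open cover of $T'$, the $T$-interiors of countably many of its members cover $T\setminus B$. What remains is a compact subset of $B$, which is countable. Hence $T'$ is Lindelöf. Since $T$ is metrizable and $B$ is not Borel, $1_B$ belongs to no class $\mathrm{Hf}_\alpha(T)$.

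**(d)** Let $T=2^{\mathbb N}$, let $Q=\{q_1,q_2,\dots\}$ be dense in $T$, and let $N=T\setminus Q$. The space $N$ is homeomorphic to $\mathbb N^{\mathbb N}$. Since $\mathfrak d=\omega_1$, there are compact sets $K_\xi\subset N$, $\xi<\omega_1$, such that every compact subset of $N$ lies in one of them.

We define compact sets $C_\xi\subset N$ recursively. Enumerate $\{C_\eta:\eta<\xi\}\cup\{\emptyset\}$ as $D_1,D_2,\dots$, with repetitions if necessary. Choose a clopen set $O_n\ni q_n$ disjoint from $K_\xi\cup D_1\cup\dots\cup D_n$, and put $C_\xi=T\setminus\bigcup_nO_n$. Then $K_\xi\subset C_\xi\subset N$, and
$$C_\xi\cap D_m=D_m\setminus\bigcup_{n<m}O_n.$$
So $C_\xi\cap C_\eta$ is relatively clopen in $C_\eta$ whenever $\eta<\xi$.

Let $B$ consist of one point from each nonempty set $C_\xi\setminus\bigcup_{\eta<\xi}C_\eta$. Since $N$ is not $\sigma$-compact, $B$ is uncountable. It meets each $C_\eta$, and hence each compact subset of $N$, in a countable set. Thus $B$ is null for every nonatomic Borel probability. As in (c), it is universally measurable and not Borel.

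Take as $(C_i)$ the sets $C_\xi$ together with the singletons of points of $B$. Then $B$ is open in $T'$, and:

(†) *For each $\eta<\omega_1$, the set $C_i\cap C_\eta$ is relatively clopen in $C_\eta$ for all but countably many $i$.*

By (†), each $C_\eta$ is second countable as a subspace of $T'$. The points of $Q$ have the same neighborhoods in $T$ and $T'$. Given an open cover of $T'$, the $T$-interiors of countably many of its members cover $Q$. What remains is a compact subset of $N$, so it lies in some $C_\eta$. Hence $T'$ is Lindelöf, and the properties in (c) hold.

It remains to show that $E_1=E\setminus(Q\times\{0\})$ is an $H_\delta$ set. It is covered by the sets $V_\eta=\{(x,t)\in K:t_\eta\ne0\}$, $\eta<\omega_1$, which are clopen in $K$. We have
$$E_1\cap V_\eta=\bigcap_{i\in I}\{(x,t)\in V_\eta:x\notin C_i\text{ or }t_i\ne0\}.$$
Every set in this intersection is open in $V_\eta$. By (†), all but countably many of them are also closed. So $E_1\cap V_\eta$ is the intersection of a closed set and a $G_\delta$ set.

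Now apply (R5) to the layering of $X$ that consists of $X\setminus K$, followed by the sets $V_\eta\setminus\bigcup_{\zeta<\eta}V_\zeta$, followed by the rest of $K$. This gives $E_1\in\Pi_2(\mathrm{Hs}(X))$, as required. ∎

I do not know whether Theorem B remains true when $\operatorname{ext}X$ is replaced by an arbitrary $K$-analytic boundary.
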